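# A short proof of the exact moduli of continuity for local times of rebirthed Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzsimmons, Marcus and Rosen showed that the local times of a rebirthed symmetric Markov process inherit, at almost every time, the exact local and uniform moduli of continuity of the associated Gaussian processes. We give a short proof based on a chain rule and one cancellation lemma, used twice. The proof needs only one Gaussian process and gives the result at every fixed time. The section theorem then gives it at all times simultaneously.

## 1. Setting and result

We keep the standing assumptions of [FMR]. Let $Y$ be a transient symmetric Borel right process on a locally compact space $S$ with a countable base, with laws $P^z$ and lifetime $\zeta<\infty$. Its potential densities $u^p$, $p\ge0$, with respect to a measure $m$, are continuous and strictly positive. Its local times $L_t(x)$ are jointly continuous, and
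$$E^z\int_0^\infty e^{-pt}\,dL_t(x)=u^p(z,x).$$
The centred Gaussian process $\eta$ with covariance $u^0$ is continuous (see [FMR, Remark 2.1]). We regard $L_t$ and $\eta$ as random elements of $C(S)$, with the topology of locally uniform convergence.

Fix $y\in S$ and a probability measure $\mu$ on $S$. Let $Y^1,Y^2,\dots$ be independent copies of $Y$, called *lives*. The first starts at $y$ and the others have initial law $\mu$. Write $L^i$ and $\zeta^i$ for their local times and lifetimes, and put
$$\tau_r=\sum_{i=1}^r\zeta^i,\qquad \Lambda_r=\sum_{i=1}^r L^i_\infty\qquad(r\ge0).$$
The *rebirthed process* $Z$ and its local time are
$$Z_t=Y^r_{t-\tau_{r-1}},\qquad \widetilde L_t=\Lambda_{r-1}+L^r_{t-\tau_{r-1}},\qquad \tau_{r-1}\le t<\tau_r. \tag{1}$$

Let us check that this is the local time studied in [FMR]. Since $\tau_r\to\infty$ and the pieces match at the times $\tau_r$, it is jointly continuous. Adding the occupation formulas of the lives gives $\int_0^t h(Z_s)\,ds=\int h\widetilde L_t\,dm$ for Borel $h\ge0$. A continuous occupation density is unique, because $m$ has full support. Hence $\widetilde L(x)$ is an additive functional of $Z$, and by (1) it grows only when $Z$ is at $x$. Finally, for $p>0$ and $k(x)=\int u^p(z,x)\,\mu(dz)$, independence gives
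$$E\int_0^\infty e^{-pt}\,d\widetilde L_t(x)=u^p(y,x)+c\,k(x),\qquad c=\sum_{r\ge1}Ee^{-p\tau_r}.$$
The left side has $m$-integral $1/p$, so $c=\big(1/p-\int u^p(y,\cdot)\,dm\big)/\int k\,dm$. This is the normalization of [FMR].

All intervals below have positive length.

**Theorem.** *Let $S\subseteq\mathbb R$.*

**(L) Local modulus.** *Let $d\in S$ be an accumulation point of a set $J\subseteq S$, let $\phi>0$ on $J\setminus\{d\}$, and put*
$$N_d(f)=\limsup_{v\to d,\ v\in J}\frac{|f(v)-f(d)|}{\phi(v)}.$$
*If $N_d(\eta)=1$ a.s., then almost surely*
$$N_d(\widetilde L_t)=\big(2\widetilde L_t(d)\big)^{1/2}\qquad\text{for all }t\ge0.$$

**(U) Uniform modulus.** *Let $\Delta\subseteq S$ be a bounded interval. Let $\varphi(v,w)>0$ for distinct $v,w\in\Delta$, with $\varphi(v,w)\to0$ as $|v-w|\to0$. For intervals $I\subseteq\Delta$ put*
$$M_I(f)=\lim_{h\downarrow0}\ \sup_{\substack{v,w\in I\\0<|v-w|\le h}}\frac{|f(v)-f(w)|}{\varphi(v,w)}.$$
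*If $M_I(\eta)=1$ a.s. for each such $I$, then almost surely*
$$M_I(\widetilde L_t)=\sup_{x\in I}\big(2\widetilde L_t(x)\big)^{1/2}\qquad\text{for all }t\ge0\text{ and all intervals }I\subseteq\Delta.$$

### Previous results

Exact spatial moduli for local times go back to McKean [McK] and Ray [Ra] for Brownian motion, and to Barlow [B] for a class of Lévy processes. Marcus and Rosen [MR1; MR2, §9.5] obtained them for symmetric Markov processes from isomorphism theorems.

Rebirth generally destroys symmetry. Local moduli for rebirthed processes were obtained in [MR4] through permanental processes. The general local and uniform results are Theorems 4.1 and 4.2 of [FMR]. They give the conclusions above for *almost every* $t$. They assume our hypotheses, together with further conditions involving a second Gaussian process with covariance $u^p$. In particular, our hypothesis in (U) is the case $(a_0,a_p)=(\pm1,0)$ of theirs.

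Theorem 4.1 of [FMR] is printed with $2(\widetilde L_t^d)^{1/2}$. This is a misprint for $(2\widetilde L_t^d)^{1/2}$, the value reached in its proof and used in its applications.

The proof in [FMR] stops $Z$ at an exponential time and establishes conditional independence of the lives by Laplace transforms. It then finds the moduli of chi-square processes with unequal covariances. That step extends [MR3] and uses Gaussian comparison, regression and concentration. The sequel [FR1] treats hitting times and inverse local times, with a conditional independence lemma for each. The sequel [FR2] adapts the same method to Feller Brownian motions. I know of no simpler proof in the literature.

### What is new

The proof below uses no exponential time, conditional independence lemma or second Gaussian process. It also uses no Gaussian comparison, regression, concentration or small-ball estimate.

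Two ingredients are borrowed. Subtracting an independent Gaussian term by making it small is due to Marcus and Rosen (see [MR2, §9.5] and [Ro, §5.1]). Rotation invariance is used for chi-square moduli in [MR3], and we use it as in the usual proof of the multidimensional law of the iterated logarithm.

The new idea is to express even the uniform modulus as a *pointwise* property. The subtracted term then has to be small at only one point at a time. This lets us subtract the future local time in the same way as the Gaussian term.

The statement is also stronger than in [FMR], since the conditions on $u^p$ are gone and there are no exceptional times. As far as I know, this is new in the present generality. I make no such claim for the classical Brownian and Lévy cases.

In [FMR] the moduli are deduced from two transfer results, Theorems 2.1 and 2.2, the first of which is called the main result there. We do not need them, but Section 5 gives short proofs of both.

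## 2. Two standard facts about one life

**Eisenbaum's isomorphism** ([E]; [MR2, Theorem 8.1.1]). Let $\eta$ be independent of $Y$. For $z\in S$, $s\ne0$ and bounded measurable $F$,
$$E^z\otimes E\Big[F\big(L_\infty+\tfrac12(\eta+s)^2\big)\Big]=E\Big[\Big(1+\frac{\eta(z)}s\Big)F\big(\tfrac12(\eta+s)^2\big)\Big].$$
This is also the basic input of [FMR].

Taking $F$ to be the indicator of a null set shows that, for any initial law, the law of $L_\infty+\frac12(\eta+s)^2$ is absolutely continuous with respect to that of $\frac12(\eta+s)^2$. Absolute continuity is preserved by finite products, and hence by independent sums. So let $\eta_1,\dots,\eta_r$ be independent copies of $\eta$, independent of the lives. Whatever the initial laws of the lives,
$$\operatorname{Law}(\Lambda_r+G)\ll\operatorname{Law}(G),\qquad\text{where }G=\tfrac12\sum_{i=1}^r(\eta_i+s)^2. \tag{2}$$

**The one-point law** (see [Ro, §5.1]). Under $P^x$, the variable $L_\infty(x)$ is exponential with mean $u^0(x,x)$. By the strong Markov property at the hitting time of $x$,
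$$P^z\big(L_\infty(x)>\varepsilon\big)\le e^{-\varepsilon/u^0(x,x)}<1\qquad(x,z\in S,\ \varepsilon>0). \tag{3}$$

## 3. Proof of the theorem

In case (U), assume for now that $\overline\Delta\subseteq S$. Section 4 deals with an endpoint outside $S$.

### Good functions

In case (L) put $D=\{d\}$. In case (U) put $D=\overline\Delta$ and
$$N_x(f)=\limsup_{\substack{v,w\to x\\ v,w\in\Delta,\ v\ne w}}\frac{|f(v)-f(w)|}{\varphi(v,w)},\qquad x\in D.$$
In both cases each $N_x$ is a seminorm with values in $[0,\infty]$ that vanishes on constants. Call a nonnegative $f\in C(S)$ **good** if
$$N_x(f)=\sqrt{2f(x)}\qquad\text{for every }x\in D.$$

In case (U), for $x\in D$ and intervals $I\subseteq\Delta$,
$$N_x=\inf_{\substack{a<x<b\\a,b\in\mathbb Q}}M_{\Delta\cap(a,b)},\qquad\quad \sup_{x\in I^\circ}N_x\le M_I\le\sup_{x\in\overline I}N_x. \tag{4}$$
For the last inequality, take a sequence of pairs realizing $M_I(f)$ and pass to a convergent subsequence. The other relations are immediate from the definitions.

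By (4), a good $f$ satisfies $M_I(f)=\sup_I\sqrt{2f}$ for every $I$. Conversely, this identity for the countably many intervals $\Delta\cap(a,b)$ with $a,b\in\mathbb Q$ implies that $f$ is good. We therefore have the following in both cases.

* It suffices to prove that, almost surely, $\widetilde L_t$ is good for all $t$.
* Almost surely, $N_x(\eta)=1$ for all $x\in D$.
* The good functions form a Borel set. Indeed, $N_d$ and $M_I$ are decreasing limits of lower semicontinuous functions on $C(S)$.

**Lemma 1 (chain rule).** *For every $r\geq 1$ and $s\in\mathbb R$, the function $G$ in (2) is almost surely good.*

*Proof.* Put $\xi=(\eta_1+s,\dots,\eta_r+s)$, so that $G=\frac12|\xi|^2$. For fixed $a\in\mathbb R^r$, the process $a\cdot\xi$ has the law of $|a|\eta$ plus a constant. Hence, almost surely,
$$N_x(a\cdot\xi)=|a|\qquad\text{for all }x\in D\text{ and }a\in\mathbb Q^r.$$
Fix such a sample and a point $x\in D$. Since $N_x(\xi_i)=1$, we have $|N_x(a\cdot\xi)-N_x(b\cdot\xi)|\le\sum_i|a_i-b_i|$. So the identity extends to all $a\in\mathbb R^r$, and we may take $a=\xi(x)$. As $v,w\to x$,
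$$G(v)-G(w)=\frac{\xi(v)+\xi(w)}2\cdot\big(\xi(v)-\xi(w)\big)=\big(a+o(1)\big)\cdot\big(\xi(v)-\xi(w)\big).$$
The $o(1)$ term contributes nothing to $N_x$, because each $N_x(\xi_i)$ is finite. Thus $N_x(G)=N_x(a\cdot\xi)=|a|=\sqrt{2G(x)}$. ∎

**Lemma 2 (cancellation).** *Let $f\in C(S)$ be nonnegative and nonrandom. Let $g$ be a random function such that $g$ and $f+g$ are almost surely good. Suppose that $P(g(x)\le\varepsilon)>0$ for every $x\in D$ and $\varepsilon>0$. Then $f$ is good.*

*Proof.* Given $x$ and $\varepsilon$, choose a sample for which $g$ and $f+g$ are good and $g(x)\le\varepsilon$. Since $|N_x(f)-N_x(f+g)|\le N_x(g)$,
$$\big|N_x(f)-\sqrt{2f(x)}\big|\le N_x(g)+\sqrt{2f(x)+2g(x)}-\sqrt{2f(x)}\le2\sqrt{2\varepsilon}.$$
Let $\varepsilon\to0$. ∎

### Step 1: cancel the Gaussian term

*Whatever the initial laws of the lives, $\Lambda_r$ is almost surely good.*

Take $s=1$. By Lemma 1, $G$ is almost surely good, and by (2) so is $\Lambda_r+G$. The $\eta_i(x)$ are independent nondegenerate normal variables, so $P(G(x)\le\varepsilon)>0$. Condition on $\Lambda_r$ and apply Lemma 2 with $f=\Lambda_r$ and $g=G$.

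In particular, $L_\infty$ is $P^z$-almost surely good for every $z\in S$.

### Step 2: cancel the future

Fix $r\ge1$ and condition on the first $r-1$ lives, so that $\Lambda_{r-1}$ and $\tau_{r-1}$ become nonrandom. By Step 1, for almost every choice of these lives, $\Lambda_{r-1}+L^r_\infty$ is almost surely good. Fix such a choice.

*For every stopping time $T$ of $Y^r$, the function $f=\Lambda_{r-1}+L^r_T$ is almost surely good.*

On $\{T\ge\zeta^r\}$ we have $L^r_T=L^r_\infty$, so there is nothing to prove. On $\{T<\zeta^r\}$, condition on the past of $Y^r$ up to $T$, which fixes $f$. By the strong Markov property, $g=L^r_\infty-L^r_T$ has the law of $L_\infty$ under $P^z$, where $z=Y^r_T$. So $g$ is almost surely good by Step 1, and $P(g(x)\le\varepsilon)>0$ by (3). For almost every past, $f+g=\Lambda_r$ is almost surely good as well. Lemma 2 shows that $f$ is good.

Now fix $t\ge0$ and take the constant time $T=(t-\tau_{r-1})^+$. By (1), $\widetilde L_t$ is almost surely good on $\{\tau_{r-1}\le t<\tau_r\}$. Since $r$ is arbitrary, $\widetilde L_t$ is almost surely good for each fixed $t$. **By Fubini's theorem, this already gives the almost-every-$t$ conclusions of [FMR, Theorems 4.1 and 4.2].**

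### Step 3: all times at once

This step is needed only for our stronger conclusion. It uses two standard results for a filtration satisfying the usual conditions [DM, Chapters III–IV].

* *Measurable projection.* The projection on $\Omega$ of a product-measurable subset of $[0,\infty)\times\Omega$ is measurable.
* *Optional section.* If the projection of an optional set $O$ has positive probability, there is a stopping time $T$ with $P(T<\infty)>0$ and $(T(\omega),\omega)\in O$ on $\{T<\infty\}$.

Keep the first $r-1$ lives fixed as in Step 2, and use the augmented filtration of $Y^r$. The process $t\mapsto\Lambda_{r-1}+L^r_t$ is continuous and adapted, with values in $C(S)$. Since goodness is a Borel property, the set
$$O=\{(t,\omega):\Lambda_{r-1}+L^r_t(\omega)\text{ is not good}\}$$
is optional. By Step 2 and optional section, its projection is null.

Now integrate over the first $r-1$ lives, which measurable projection permits, and take the union over $r$. Almost surely, $\Lambda_{r-1}+L^r_t$ is good for all $r$ and $t$. By (1), $\widetilde L_t$ is good for all $t$. ∎

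## 4. An endpoint outside the state space

Suppose in (U) that an endpoint $e$ of $\Delta$ is not in $S$, as when $\Delta=(0,1]$ and $S=(0,\infty)$. Keep $D=\overline\Delta$. Add to the definition of "good" the requirement that $f$ be uniformly continuous on $\Delta$, and let $f(e)$ denote its limit along $\Delta$.

This requirement defines a Borel linear subspace of $C(S)$. It contains $\eta$ almost surely, because $M_\Delta(\eta)=1$ and $\varphi(v,w)\to0$ as $|v-w|\to0$. It then also contains $G$. In Lemma 2 it contains $f=(f+g)-g$. So (4) and both lemmas hold with the same proofs. It remains to check the smallness hypothesis of Lemma 2 at $e$.

In Step 1, the centred normal variables $\eta_i(e)$ may be degenerate. Instead of $s=1$, take $s$ uniform on $(0,1)$ and independent of everything else. Then $G$ and $\Lambda_r+G$ are still almost surely good, and $P(G(x)\le\varepsilon)>0$ for every $x\in D$.

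In Step 2, take $x_n\to e$ in $\Delta$. The normal variables $\eta(x_n)$ converge almost surely, so their variances $u^0(x_n,x_n)$ are bounded by some $C<\infty$. By (3) and Fatou's lemma, $P^z(L_\infty(e)>\varepsilon)\le \exp(-\varepsilon/C)<1$.

Step 3 is unchanged. This completes the proof of the theorem. ∎

**Remark.** Since there are no exceptional times, (L) and (U) hold at every finite random time. This includes the hitting times and inverse local times of [FR1]. It also covers the partial rebirth of [FMR, §6], where the local time on $S$ is $\widetilde L_{t\wedge\tau_R}$ for an independent geometric number $R$ of lives.

## 5. The transfer theorems

Here $S$ need not be a subset of $\mathbb R$. Let $\lambda$ be an independent exponential time with mean $1/p$. Let $A_r=\{\tau_{r-1}<\lambda\le\tau_r\}$, and let $B$ belong to the cylinder $\sigma$-field of $\mathbb R^S$.

**Proposition** ([FMR, Theorems 2.1 and 2.2]). *Let $r\ge1$.*

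**(a)** *If $\Lambda_{r-1}+L^r_\lambda\in B$ almost surely, then $\widetilde L_\lambda\in B$ almost surely on $A_r$.*

**(b)** *Let $s\neq0$, let $\eta'$ be an independent centred Gaussian process with covariance $u^p$, and put*
$$G'=\tfrac12\sum_{i<r}(\eta_i+s)^2+\tfrac12(\eta'+s)^2.$$
*If $G'\in B$ almost surely, then $\widetilde L_\lambda+G'\in B$ almost surely on $A_r$.*

*Proof.* (a) By (1),
$$P(\widetilde L_\lambda\notin B,\ A_r)=E\int_0^{\zeta^r}pe^{-p(\tau_{r-1}+t)}\,\mathbf 1\{\Lambda_{r-1}+L^r_t\notin B\}\,dt\le P(\Lambda_{r-1}+L^r_\lambda\notin B)=0.$$

(b) The function $L^r_\lambda$ is the total local time of $Y^r$ killed at $\lambda$, a symmetric process with $0$-potential density $u^p$. The argument for (2) therefore gives $\operatorname{Law}(\Lambda_{r-1}+L^r_\lambda+G')\ll\operatorname{Law}(G')$. Hence $\Lambda_{r-1}+L^r_\lambda+G'\in B$ almost surely. Condition on $G'$ and apply (a) to the set $B-G'$. ∎

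## References

[B] M. T. Barlow, Necessary and sufficient conditions for the continuity of local time of Lévy processes, *Ann. Probab.* 16 (1988), 1389–1427.

[DM] C. Dellacherie and P.-A. Meyer, *Probabilities and Potential*, North-Holland, 1978.

[E] N. Eisenbaum, Une version sans conditionnement du théorème d'isomorphisme de Dynkin, *Séminaire de Probabilités XXIX*, Lecture Notes in Math. 1613, Springer, 1995, 266–289.

[FMR] P. J. Fitzsimmons, M. B. Marcus and J. Rosen, Moduli of continuity for the local times of rebirthed Markov processes, arXiv:2409.00609 (2024).

[FR1] P. J. Fitzsimmons and J. Rosen, Ray–Knight theorems for the local times of rebirthed Markov processes, arXiv:2602.16838 (2026).

[FR2] P. J. Fitzsimmons and J. Rosen, Exact moduli of continuity for the local times of Feller Brownian motions, arXiv:2608.14218 (2026).

[McK] H. P. McKean, Jr., A Hölder condition for Brownian local time, *J. Math. Kyoto Univ.* 1 (1962), 195–201.

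[MR1] M. B. Marcus and J. Rosen, Moduli of continuity of local times of strongly symmetric Markov processes via Gaussian processes, *J. Theoret. Probab.* 5 (1992), 791–825.

[MR2] M. B. Marcus and J. Rosen, *Markov Processes, Gaussian Processes, and Local Times*, Cambridge University Press, 2006.

[MR3] M. B. Marcus and J. Rosen, Local and uniform moduli of continuity of chi-square processes, *Electron. Commun. Probab.* 27 (2022), no. 31.

[MR4] M. B. Marcus and J. Rosen, Law of the iterated logarithm for $k/2$-permanental processes and the local times of related Markov processes, arXiv:2302.10262.

[Ra] D. Ray, Sojourn times of diffusion processes, *Illinois J. Math.* 7 (1963), 615–630.

[Ro] J. Rosen, Lectures on isomorphism theorems, arXiv:1407.1559.
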